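\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,appendix}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\src}{\mathrm{src}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal Bounds for Shortest Reaction Sequences in Free-Choice Networks with Discrete State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study free-choice Petri nets, viewed as reaction networks with discrete state spaces, and ask how many steps are needed to pass from one state to another. For a live network with $r$ reactions in which no count exceeds $b$, the Shortest Sequence Theorem of Desel and Esparza gives the cubic bound $b\,r(r+1)(r+2)/6$, while the known examples require only quadratically many steps. We close this gap. We prove that $b\,r(r-1)/2$ steps always suffice, a bound which is attained for every $b$ and $r$. We also obtain a quadratic bound that depends only on $b$ and the number of distinct source complexes. The proof adapts the forests and balancing vectors used by Johnston, Anderson, Craciun and Brijder to detect extinction events, and it yields a polynomial-time procedure for shortening a given sequence. An example shows that quadratically many steps are needed even in sound free-choice workflow nets.
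\end{abstract}

\section{Introduction}

Reaction networks with discrete state spaces, or Petri nets, are used to model chemical systems with low molecular counts, asynchronous circuits, and business processes. A basic quantity in such a model is the number of reactions needed to pass between two states. It determines how deep a search for a given behavior must go, and how long an explanation of an observed behavior may have to be. In general this number can be exponential in the size of the network, even if no count ever exceeds one.

The situation is better for \emph{free-choice} networks, in which any two source complexes are either equal or disjoint. For example, consider the following network:
\begin{equation}\label{running}
X_1 \underset{2}{\overset{1}{\rightleftarrows}} X_2 \xrightarrow{\;3\;} X_3,
\qquad X_3+X_4 \xrightarrow{\;4\;} X_2+X_5,
\qquad X_5 \xrightarrow{\;5\;} X_4 .
\end{equation}
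The sequence $1,3,4,2$ leads from $X_1+X_4$ to $X_1+X_5$. Reactions 1 and 2 cancel each other, but they cannot be deleted, because they carry a molecule to the loop $3,4$ and back. The loop cannot be deleted either, because it leaves behind a molecule of $X_5$. To bound the length of shortest sequences one has to control both effects, in networks where many such loops overlap.

The structure theory of free-choice nets goes back to M.~Hack \cite{Hack} and is developed in the monograph of J.~Desel and J.~Esparza \cite{DE}. Their \emph{Shortest Sequence Theorem} (\cite{DE95} and \cite[Chapter 9]{DE}) concerns live networks with $r$ reactions in which all counts are bounded by $b$. It states that every reachable state can be reached in at most $b\,r(r+1)(r+2)/6$ steps. The proof rearranges a sequence into at most $r$ blocks without choices and shortens each block to quadratic length. For marked graphs, which have no choices at all, they obtained the optimal bound $b\,r(r-1)/2$. This left open whether choices can raise the order from quadratic to cubic.

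To our knowledge, neither bound has been improved since. Esparza \cite{Esparza} showed that reachability in live $1$-bounded free-choice nets is NP-complete. More recently, Schwanen, Pakusa and van der Aalst \cite{SPA} extended the proof of the cubic bound in order to determine the complexity of alignments in process mining.

In this paper we determine the worst case exactly. Our main results, Theorem \ref{main} and Corollary \ref{exact}, state that a live $b$-bounded free-choice network needs at most
\[
b\binom{c}{2}+ch \;\le\; b\binom{r}{2}
\]
steps to pass between two reachable states, whenever the passage is possible. Here $c$ is the number of distinct source complexes and $h$ is the number of those at which there is a choice. The marked graphs of Desel and Esparza are therefore extremal among all free-choice networks.

Our starting point is the method of Johnston, Anderson, Craciun and Brijder \cite{JACB}, which builds on \cite{Brijder}. They select one outgoing edge at each complex, so as to form a forest directed toward an absorbing set. If the forest can be followed indefinitely, a repeated state yields a \emph{balancing vector}, which lies in the kernel of the stoichiometric matrix and whose weights do not decrease along the forest. An unbalanced forest thus forces an extinction event.

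We apply this dichotomy repeatedly to the reaction counts of one finite sequence. The role of the absorbing set is played by the source complexes whose reactions have been used up. Balanced pieces can be deleted, with at most $h$ exceptions. Each unbalanced piece leaves a molecule in a used-up complex, where there is room for only $b$ molecules of each species.

The new steps are this decomposition (Appendix \ref{appC}) and the uniform choice of the species to which the pieces are charged (Lemma \ref{leak}). The other lemmas are versions of known facts, which we credit and prove. We use the language of reaction networks, and give the translation to Petri nets in Appendix \ref{appD}. The following notation is used throughout:
\begin{itemize}
\item inequalities between vectors are componentwise,
\item $\one_D$ is the indicator vector of a set $D$,
\item for a vector $\bX$ indexed by species and a set $W$ of species, $\bX(W)=\sum_{s\in W}\bX(s)$.
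\end{itemize}

\section{Background}

We collect the required terminology and the two results from \cite{DE} that we use without proof.

\subsection{Free-Choice Reaction Networks}

\begin{definition}
A \textbf{free-choice network} consists of a finite set $\mathcal S$ of \textbf{species} and a set $\mathcal R=\{1,\dots,r\}$ of \textbf{reactions}, where:
\begin{enumerate}
\item Each reaction $k$ has the form $y_k\to y_k'$, with a \textbf{source} $y_k\subseteq\mathcal S$ and a \textbf{product} $y_k'\subseteq\mathcal S$.
\item Any two sources are either equal or disjoint.
\end{enumerate}
\end{definition}

\noindent All stoichiometric coefficients are thus $0$ or $1$, and we identify sources and products with their indicator vectors. Reaction $k$ \emph{consumes} the species in $y_k$ and \emph{produces} those in $y_k'$; it may do both to the same species. The \emph{stoichiometric matrix} $\Gamma$ has the columns $y_k'-y_k$. We also need the following terms.

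\begin{enumerate}[(i)]
\item For $D\subseteq\mathcal R$, we write $\src(D)=\{y_k\mid k\in D\}$. We set $c=|\src(\mathcal R)|$, and let $h$ be the number of sources shared by two or more reactions. Note that $h\le c$ and $h\le r-c$.
\item Reaction $k$ \emph{feeds} reaction $l$ if $y_k'\cap y_l\ne\varnothing$. This depends on $l$ only through its source. A \emph{path} is a list of reactions in which each one feeds the next.
\item A nonempty set of reactions is \emph{strongly connected} if there is a path within the set from each of its members to each other member. In particular, every singleton is strongly connected. A strongly connected component of a set $A$ of reactions is \emph{terminal} if it feeds no reaction of $A$ outside itself.
\item The \emph{species-reaction graph} has an arc from each species to the reactions consuming it, and from each reaction to the species it produces. The network is \emph{connected} if it has at least one species and one reaction, and this graph is connected when directions are ignored.
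\end{enumerate}

\begin{example}
The network \eqref{running} has the sources $X_1$, $X_2$, $X_3+X_4$ and $X_5$. Only $X_2$ is shared, so $r=5$, $c=4$ and $h=1$.
\end{example}

\subsection{Free-Choice Networks with Discrete State Spaces}

A \emph{state} is a vector $\bX\in\mathbb Z_{\ge0}^{\mathcal S}$. A source $y$, and every reaction with that source, is \emph{charged} at $\bX$ if $y\le\bX$. A charged reaction $k$ may occur, and leads to $\bX+y_k'-y_k$.

A \emph{sequence from $\bX$ to $\bY$} is a finite list of reactions which can occur in turn and lead from $\bX$ to $\bY$. Its \emph{count vector} $\alpha\in\mathbb Z_{\ge0}^r$ records how often each reaction occurs, so that $\bY=\bX+\Gamma\alpha$. We say that $\alpha$ \emph{uses} the source $y$ exactly $\sum_{k:\,y_k=y}\alpha_k$ times.

\begin{definition}
Fix an initial state $\bX_0$, and call a state \textbf{reachable} if some sequence leads to it from $\bX_0$. The network is:
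\begin{enumerate}
\item \textbf{live} if, for every reachable state $\bX$ and every reaction $k$, some sequence leads from $\bX$ to a state at which $k$ is charged.
\item \textbf{$b$-bounded}, for an integer $b\ge1$, if no entry of a reachable state exceeds $b$.
\end{enumerate}
\end{definition}

\noindent In the terminology of \cite{JACB}, liveness says that every source is recurrent from $\bX_0$. The following are the strong connectedness theorem and the theorem on place bounds \cite[Chapters 2 and 5]{DE}.

\begin{theorem}\label{classical}
Consider a connected, live and $b$-bounded free-choice network. Then:
\begin{enumerate}[(a)]
\item The species-reaction graph is strongly connected.
\item Every species $s$ lies in a set $K\subseteq\mathcal S$ such that $\one_K^T\Gamma=\mathbf 0^T$ and $\bX_0(K)$ is the largest count of $s$ in a reachable state.
\end{enumerate}
\end{theorem}

\noindent By (a), the set $\mathcal R$ is strongly connected and the sources partition $\mathcal S$. By (b), every reachable state $\bX$ and every $\alpha\in\mathbb Z^r$ satisfy
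\begin{equation}\label{capacity}
\bX+\Gamma\alpha\ge\mathbf 0\quad\Longrightarrow\quad(\bX+\Gamma\alpha)(s)\le b\ \text{ for all }s\in\mathcal S .
\end{equation}
It is important that \eqref{capacity} does not require $\alpha$ to be the count vector of a sequence.

\begin{example}
Start the network \eqref{running} at $X_1+X_4$. The totals of $\{X_1,X_2,X_3\}$ and of $\{X_4,X_5\}$ remain equal to one, and the six states with this property can all be reached from one another. The network is live and $1$-bounded.
\end{example}

\section{Main results}

We first introduce the two constructions behind the proof, and then state the bounds (Theorem \ref{main} and Corollary \ref{exact}). In Sections \ref{secrouting} and \ref{secexit}, and in Appendices \ref{appA} and \ref{appB}, the network is assumed to be free-choice, connected, live and $b$-bounded.

\subsection{Routings and Balanced Components}\label{secrouting}

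\begin{definition}
A \textbf{routing} is a set $D$ of reactions with pairwise distinct sources. It is \textbf{balanced} if $\Gamma\one_D=\mathbf 0$, and \textbf{unbalanced} otherwise. A balanced, strongly connected routing is called a \textbf{T-component}.
\end{definition}

\noindent A routing consumes each species at most once. A T-component therefore produces each species in its sources exactly once, and produces nothing else.

The next result is a classical property of free-choice nets \cite{Hack,DE}; see \cite{JBDO} for a recent treatment. In Appendix \ref{appA} we prove it by the forest argument of \cite{JACB}.

\begin{lemma}\label{balance}
Every strongly connected routing $D$ is contained in a T-component. In particular, no species is produced by two different reactions of $D$.
\end{lemma}

An unbalanced, strongly connected routing must consequently produce a species outside its own sources. The following lemma, also proved in Appendix \ref{appA}, shows that for all routings through a given source it is enough to watch one fixed species in each other source.

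\begin{lemma}\label{leak}
Let $z$ be a source. One can choose a species $\beta(y)\in y$ for each source $y\ne z$ so that the following holds. Every unbalanced, strongly connected routing $D$ with $z\in\src(D)$ produces $\beta(y)$ for some $y\notin\src(D)$.
\end{lemma}

\begin{example}
The T-components of \eqref{running} are $\{1,2\}$ and $\{3,4,5\}$. For $z=X_2$, we may watch the species $X_1$, $X_3$ and $X_5$. The unbalanced, strongly connected routings through $z$ are $\{2\}$, $\{3\}$ and $\{3,4\}$. They produce $X_1$, $X_3$ and $X_5$, respectively.
\end{example}

\subsection{Last Exits and Reduced Sequences}\label{secexit}

We saw in the introduction that a T-component cannot always be deleted from a sequence. The obstruction is confined to one reaction per source.

\begin{definition}
Let $\sigma$ be a sequence.
\begin{enumerate}
\item The \textbf{last exit} $\ell(y)$ of a source $y$ used by $\sigma$ is the last reaction in $\sigma$ with source $y$.
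\item A last exit is \textbf{critical} if it occurs only once in $\sigma$ and shares its source with another reaction of the network.
\item The sequence $\sigma$ is \textbf{reduced} if every T-component whose reactions all occur in $\sigma$ contains a critical last exit.
\end{enumerate}
\end{definition}

\noindent There are at most $h$ critical last exits. The next lemma is proved in Appendix \ref{appB}. It is closely related to the trap criterion of Yamasaki, Huang and Murata \cite{YHM} (see also \cite{Esparza}). The use of last exits is borrowed from the theory of Euler tours \cite{BEST}.

\begin{lemma}\label{exit}
Let $\sigma$ be a sequence from $\bX$ to $\bY$ with count vector $\alpha$. Let $\alpha'\in\mathbb Z_{\ge0}^r$ satisfy $\alpha'\le\alpha$ and $\Gamma\alpha'=\Gamma\alpha$. Suppose that $\alpha'_{\ell(y)}\ge1$ for every source $y$ used by $\alpha'$. Then $\alpha'$ is the count vector of a sequence from $\bX$ to $\bY$.
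\end{lemma}

\begin{example}
In \eqref{running}, the sequence $1,2,1,3,4,5,3,4,2$ leads from $X_1+X_4$ to $X_1+X_5$. Its count vector is $(2,2,2,2,1)$. By Lemma \ref{exit} we may subtract both T-components, which leaves the count vector of $1,3,4,2$. This sequence is reduced, because reaction 2 is now critical.
\end{example}

\subsection{Bounds on Shortest Sequences}

We can now state our main result. Its proof is given in Appendix \ref{appC}.

\begin{theorem}\label{main}
Consider a live and $b$-bounded free-choice network, and a sequence $\sigma$ from a reachable state $\bX$ to a state $\bY$. Then there is a sequence $\sigma'$ from $\bX$ to $\bY$ such that:
\begin{enumerate}[(i)]
\item no reaction occurs more often in $\sigma'$ than in $\sigma$;
\item no source is used more than $b(c-1)+h$ times in $\sigma'$; and
\item the length of $\sigma'$ is at most $b\binom c2+ch$.
\end{enumerate}
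Such a sequence can be computed in time polynomial in the size of the network and the length of $\sigma$.
\end{theorem}

\noindent Since $h\le c$, the bound in (iii) is at most $b\binom c2+c^2$, however many reactions share each source. In terms of $r$ we obtain the optimal form of the Shortest Sequence Theorem.

\begin{corollary}\label{exact}
In a live and $b$-bounded free-choice network with $r$ reactions, every reachable state can be reached from $\bX_0$ in at most $b\,r(r-1)/2$ steps. For every $b\ge1$ and $r\ge2$, there is such a network in which some reachable state requires exactly this many steps.
\end{corollary}

\noindent The upper bound follows from Theorem \ref{main}, because $h\le r-c$ and $b\ge1$ give
\[
b\binom c2+ch\;\le\; b\left[\binom c2+c(r-c)+\binom{r-c}2\right]=b\binom r2 .
\]
Example \ref{pipeline} below shows that it is attained.

\begin{remark}
If the reactions carry nonnegative costs, then by (i) there is a sequence of minimum cost which obeys the same bounds. The same replacement can be made between any two consecutive synchronous moves of an alignment, as in \cite{SPA}. A trace of length $L$ therefore has an optimal alignment with at most $(L+1)\,b\,r(r-1)/2$ model moves.
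\end{remark}

\subsection{Sound Workflow Nets}

A workflow net has an initial species $I$ and a final species $O$. It is \emph{sound} exactly when adding the reaction $O\to I$ gives a network that is live and bounded from the state $I$ \cite{Aalst}. In the free-choice case, Theorem \ref{classical}(b) shows that this network is $1$-bounded. Theorem \ref{main} thus applies with $b=1$, and by (i) the shortened sequence does not use the added reaction.

Since such a net starts from a single molecule, one might hope for a linear bound. The next example rules this out.

\begin{example}
Take the species $P_0,\dots,P_p$ and $Q_i,W_i,L_i$ for $1\le i\le p$, and write $Q_0=P_0$. For each $1\le i\le p$, take the reactions
\[
\begin{array}{ll}
E_i:\ P_i\to P_{i-1}+W_i,\qquad & F_i:\ Q_{i-1}+W_i\to Q_i,\\[2pt]
G_i:\ Q_{i-1}+W_i\to P_{i-1}+L_i,\qquad & H_i:\ L_i\to W_i .
\end{array}
\]
This is a free-choice workflow net with $I=P_p$, $O=Q_p$ and $4p$ reactions. Every reachable state consists of one molecule $P_i$ or $Q_i$, together with exactly one of $W_j,L_j$ for each $j>i$. From any such state one can reach $Q_p$, and from $P_p$ every reaction can be brought to occur. The net is therefore sound.

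The sequence $E_i,\dots,E_1,F_1,\dots,F_{i-1},G_i$ turns $P_i$ into $P_{i-1}+L_i$. Hence the state $P_0+L_1+\dots+L_p$ is reachable. The count vector $\alpha$ of any sequence reaching it has $\alpha_{E_p}\ge1$ and $\alpha_{G_i}\ge1$ for all $i$. The final count of $P_i$ gives $\alpha_{E_i}=\alpha_{E_{i+1}}+\alpha_{G_{i+1}}$ for $1\le i<p$. It follows that $\alpha_{E_i}\ge p-i+1$, so the sequence has at least $p(p+1)/2$ steps.
\end{example}

\subsection{Further Examples}

Example \ref{pipeline} shows that Corollary \ref{exact} is sharp. Examples \ref{counter} and \ref{dead}, which use standard constructions, show that neither the free-choice condition nor liveness can be dropped.

\begin{example}\label{pipeline}
The bound is attained by a marked graph, as was already known to Desel and Esparza \cite{DE95,DE}. Consider the $r$ reactions
\[
B_1\xrightarrow{\;1\;}A_1,\qquad
A_{i-1}+B_i\xrightarrow{\;i\;}B_{i-1}+A_i\quad(1<i<r),\qquad
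A_{r-1}\xrightarrow{\;r\;}B_{r-1},
\]
with $\bX_0=b(B_1+\dots+B_{r-1})$. Each total $A_i+B_i$ is conserved, so the network is $b$-bounded. From any reachable state we can return to $\bX_0$ by emptying $A_{r-1},\dots,A_1$ in turn, and from $\bX_0$ the reactions $1,\dots,r$ can occur in order. The network is thus live.

Filling $A_{r-1},\dots,A_1$ in turn reaches the state $b(A_1+\dots+A_{r-1})$ in $b\,r(r-1)/2$ steps. Any sequence reaching this state has $\alpha_i-\alpha_{i+1}=b$ for all $i<r$. Hence $\alpha_i\ge b(r-i)$, and no shorter sequence exists. Here $c=r$ and $h=0$, so equality also holds in Theorem \ref{main}(iii).
\end{example}

\begin{example}\label{counter}
Consider the species $Z_i,N_i$ for $1\le i\le p$, with the reactions
\[
Z_i+\sum_{j<i}N_j\to N_i+\sum_{j<i}Z_j\quad(1\le i\le p),
\qquad \sum_{j\le p}N_j\to\sum_{j\le p}Z_j .
\]
Started at $\sum_j Z_j$, this network is a cyclic binary counter. It is live and $1$-bounded, but it needs $2^p-1$ steps to reach $\sum_jN_j$. For $p\ge2$ it is not free-choice.
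\end{example}

\begin{example}\label{dead}
In Example \ref{counter}, replace each species $s$ in the source of each reaction $k$ by a new species $s^k$, and add the reaction $s\to s^k$. The resulting network is free-choice and has $O(p^2)$ reactions. The totals $s+\sum_ks^k$ evolve as in the counter. The network is therefore $1$-bounded, and the state $\sum_jN_j$ is reachable but requires at least $2^p-1$ steps. For $p\ge 2$ the network is not live, since a molecule committed to the wrong reaction can block the counter forever.
\end{example}

\section{Conclusions and Future Work}

We have shown that the greatest distance from the initial state to a reachable state, over all live $b$-bounded free-choice networks with $r$ reactions, is exactly $b\,r(r-1)/2$. This replaces the cubic bound of the Shortest Sequence Theorem by the optimal one. The proof also bounds the use of each source separately, and it is constructive.

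Two questions remain:
\begin{enumerate}
\item For networks with $c$ sources and any number of reactions, the worst case lies between $b\binom c2$ and $b\binom c2+c^2$. We do not know whether the term $ch$ in Theorem \ref{main} can be removed.
\item Equal conflict systems \cite{TS} generalize free-choice networks by allowing larger stoichiometric coefficients. It would be interesting to find the sharp bound for this class. Our proof of Lemma \ref{exit} uses the fact that an uncharged source contains a species with count zero, and this fails for larger coefficients.
\end{enumerate}

\begin{appendices}

\section{Proofs of Lemmas \ref{balance} and \ref{leak}}\label{appA}

\noindent\textbf{Lemma \ref{balance}.} \emph{Every strongly connected routing $D$ is contained in a T-component. In particular, no species is produced by two different reactions of $D$.}

\begin{proof}
We direct a forest toward $D$ and follow it until a state repeats.

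For each source $y\notin\src(D)$, consider the paths that begin at a reaction with source $y$ and end at a reaction with source in $\src(D)$. Such paths exist by Theorem \ref{classical}(a). Choose a shortest one and select its first reaction. Together with $D$, the selected reactions form a routing $A$ with one reaction for every source. Each selected reaction feeds a reaction of $A$ whose source is closer to $\src(D)$. Hence there is a path in $A$ from every reaction of $A$ to $D$.

Let $J\supseteq D$ be the set of reactions that can be reached from $D$ by paths in $A$, and let $S_J$ be the union of their sources. Then $J$ is a strongly connected routing, and every species produced by $J$ lies in $S_J$.

By liveness, some reaction is charged at each reachable state, and then so is the reaction of $A$ with the same source. We can therefore apply reactions of $A$ indefinitely from $\bX_0$. Since there are finitely many reachable states, we obtain a nonempty sequence $\tau$ of reactions of $A$ from a reachable state $\bZ$ to itself. Its count vector $\alpha$ satisfies $\Gamma\alpha=\mathbf 0$, that is,
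\begin{equation}\label{flow}
\alpha_l=\sum_{k\in A:\ s\in y_k'}\alpha_k\qquad\text{for all }l\in A\text{ and }s\in y_l .
\end{equation}
In particular, $\alpha$ does not decrease along any path in $A$. Since $\alpha\neq\mathbf 0$ and every reaction of $A$ has a path to $J$, the vector $\alpha$ takes one and the same positive value on all of $J$.

Now delete the reactions of $J$ from $\tau$. These involve only species in $S_J$, and the remaining reactions consume no such species. The remaining sequence can therefore still occur from $\bZ$. It restores all counts outside $S_J$ and lowers none in $S_J$, so it can be repeated indefinitely. By boundedness, it produces no species in $S_J$.

Thus, for $l\in J$, only reactions $k\in J$ contribute to the sum in \eqref{flow}. Since $\alpha$ is constant and positive on $J$, exactly one of them does. So $J$ is balanced. The last claim holds because a T-component produces each species at most once.
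\end{proof}

\noindent\textbf{Lemma \ref{leak}.} \emph{Let $z$ be a source. One can choose a species $\beta(y)\in y$ for each source $y\ne z$ so that the following holds. Every unbalanced, strongly connected routing $D$ with $z\in\src(D)$ produces $\beta(y)$ for some $y\notin\src(D)$.}

\begin{proof}
Let $d(y)$ be the least number of steps in a path from a reaction with source $z$ to a reaction with source $y$. It is finite by Theorem \ref{classical}(a). For each $y\ne z$, choose a reaction $t(y)$ which produces a species of $y$ and whose source has distance $d(y)-1$. Let $\beta(y)$ be a species of $y$ produced by $t(y)$.

Let $D$ be as in the statement, and let $J\supseteq D$ be a T-component. Since $D$ is unbalanced, $J\ne D$. Suppose, for a contradiction, that $D$ produces none of the species $\beta(y)$ with $y\in\src(J\setminus D)$. Each of these species is produced by $J$, and hence by a reaction of $J\setminus D$.

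Starting in $J\setminus D$, pass repeatedly from a reaction with source $y$ to the reaction of $J\setminus D$ that produces $\beta(y)$. We eventually run around a cycle. Its reactions form a strongly connected set $C\subseteq J\setminus D$ which produces $\beta(y)$ for every $y\in\src(C)$. Note that $z\notin\src(C)$.

Choose $y^*\in\src(C)$ with $q=d(y^*)\geq 1$ minimal. Following the reactions $t(\cdot)$ back from $y^*$ to $z$ gives a path $k_1,\dots,k_q$ in which $k_1$ has source $z$ and $k_q=t(y^*)$. The sources of $k_1,\dots,k_q$ have distances $0,\dots,q-1$. They are therefore distinct, and none of them lies in $\src(C)$.

Since $J$ is strongly connected and $z\in\src(J)$, there is a path in $J$ from $C$ to a reaction that shares its source with some $k_i$. Take a shortest such path, fix the corresponding $i$, and let $E$ be the set of its interior reactions. No reaction of $E$ shares a source with $C$ or with any of $k_1,\dots,k_q$. Hence
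\[
C\cup E\cup\{k_i,\dots,k_q\}
\]
is a routing. It is strongly connected, because a path leads from $C$ through $E$ and $k_i,\dots,k_q$ back to $C$. But $\beta(y^*)$ is produced both by $k_q$ and by a reaction of $C$. This contradicts Lemma \ref{balance}.
\end{proof}

\section{Proof of Lemma \ref{exit}}\label{appB}

We need a consequence of Lemma \ref{balance}. It is a form of the fact that circuits in live and bounded free-choice nets have no transition-to-place handles \cite{ES}.

\begin{lemma}\label{thin}
Let $W$ be a set of species, no two of which lie in the same source. Let $A$ be a set of reactions, each of which consumes a species of $W$. For $s,s'\in W$, draw an arc from $s$ to $s'$ if some reaction of $A$ consumes $s$ and produces $s'$. If this graph on $W$ is strongly connected, then every reaction of $A$ produces at most one species of $W$.
\end{lemma}

\begin{proof}
Suppose that $k\in A$ consumes $s_0\in W$ and produces distinct species $s_1,s_2\in W$. For each $s\in W\setminus\{s_0\}$, let $n(s)$ be the next vertex on a shortest path from $s$ to $s_0$. Let $k(s)\in A$ consume $s$ and produce $n(s)$, and put $k(s_0)=k$.

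Let $W'$ be the set of species visited when $n$ is followed from $s_1$ and from $s_2$ to $s_0$, endpoints included. Then $D=\{k(s)\mid s\in W'\}$ is a strongly connected routing with $|W'|$ elements. Each of its reactions produces a species of $W'$, and $k$ produces two. Some species of $W'$ is therefore produced by two reactions of $D$, contrary to Lemma \ref{balance}.
\end{proof}

\noindent\textbf{Lemma \ref{exit}.} \emph{Let $\sigma$ be a sequence from $\bX$ to $\bY$ with count vector $\alpha$. Let $\alpha'\in\mathbb Z_{\ge0}^r$ satisfy $\alpha'\le\alpha$ and $\Gamma\alpha'=\Gamma\alpha$. Suppose that $\alpha'_{\ell(y)}\ge1$ for every source $y$ used by $\alpha'$. Then $\alpha'$ is the count vector of a sequence from $\bX$ to $\bY$.}

\begin{proof}
For each source $y$ used by $\alpha'$, form a queue of the reactions with source $y$, with the multiplicities given by $\alpha'$. Place a copy of $\ell(y)$ at the end of the queue. Start at $\bX$. As long as some source with a nonempty queue is charged, remove the first reaction from that queue and let it occur.

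The procedure stops at some state $\bZ$. Let $\gamma$ count the reactions left in the queues, so that $\bY=\bZ+\Gamma\gamma$. It suffices to show that $\gamma=\mathbf 0$.

Suppose not, and let $A=\{k\mid\gamma_k>0\}$. No source in $\src(A)$ is charged at $\bZ$, so we can choose in each of them one species with count zero. Let $W$ be the set of these species. Each reaction of $A$ consumes exactly one species of $W$. In the graph that $A$ defines on $W$, choose a strongly connected component $W_0$ with no incoming arcs. Let $A_0$ be the set of reactions of $A$ that consume a species of $W_0$.

The reactions of $A\setminus A_0$ neither consume nor produce species of $W_0$. Each reaction of $A_0$ consumes exactly one and, by Lemma \ref{thin}, produces at most one. Since $\bZ(W_0)=0$, we obtain
\[
0\le\bY(W_0)=\sum_{k\in A_0}\gamma_k\bigl(|y_k'\cap W_0|-1\bigr)\le0 .
\]
Hence $\bY(W_0)=0$, and every reaction of $A_0$ produces a species of $W_0$.

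Every source that meets $W_0$ has a nonempty queue, so its last exit belongs to $A_0$. Consider the last step of $\sigma$ that consumes a species of $W_0$. This step is the last exit of a source meeting $W_0$. It therefore produces a species of $W_0$, which no later step of $\sigma$ consumes. Thus $\bY(W_0)>0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{appC}

\noindent\textbf{Theorem \ref{main}.} \emph{Consider a live and $b$-bounded free-choice network, and a sequence $\sigma$ from a reachable state $\bX$ to a state $\bY$. Then there is a sequence $\sigma'$ from $\bX$ to $\bY$ such that (i) no reaction occurs more often in $\sigma'$ than in $\sigma$, (ii) no source is used more than $b(c-1)+h$ times in $\sigma'$, and (iii) the length of $\sigma'$ is at most $b\binom c2+ch$. Such a sequence can be computed in time polynomial in the size of the network and the length of $\sigma$.}

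\begin{proof}
Isolated species and isolated reactions can be ignored. The remaining components of the species-reaction graph evolve independently, and each is live and $b$-bounded. The bound in (ii) is monotone in $(c,h)$ and the bound in (iii) is superadditive. We may therefore assume that the network is connected.

We first make $\sigma$ reduced, and then show that every reduced sequence satisfies (ii) and (iii).

\medskip
\noindent\emph{Step 1: Reduction.}
Suppose that $\sigma$, with count vector $\alpha$, is not reduced. Then some T-component $J$ has $\one_J\le\alpha$ and contains no critical last exit. Put $\alpha'=\alpha-\one_J$, and let $y$ be a source used by $\alpha'$. There are two cases:
\begin{itemize}
\item If $y$ is the source of only one reaction, that reaction is $\ell(y)$, so $\alpha'_{\ell(y)}\ge1$.
\item Otherwise, either $\ell(y)\notin J$, or $\ell(y)$ is not critical and so occurs at least twice. Again $\alpha'_{\ell(y)}\ge1$.
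\end{itemize}
By Lemma \ref{exit}, the vector $\alpha'$ is the count vector of a shorter sequence from $\bX$ to $\bY$. Repeating this step, we arrive at a reduced sequence $\sigma'$ satisfying (i). From now on, $\alpha$ denotes its count vector.

\medskip
\noindent\emph{Step 2: Decomposition.}
We construct vectors $\alpha=\alpha^0\ge\alpha^1\ge\dots\ge\alpha^N=\mathbf 0$ such that
\[
\bX^i:=\bX+\Gamma\alpha^i\ge\mathbf 0\qquad\text{for all }i .
\]
This holds for $i=0$, since $\bX^0=\bY$. Call a source \emph{active} at stage $i$ if $\alpha^i$ uses it, and \emph{exhausted} otherwise. No reaction counted by $\alpha^i$ consumes a species of an exhausted source. Hence
\begin{equation}\label{inflow}
\bX^i(s)=\bX(s)+\sum_{k:\ s\in y_k'}\alpha^i_k
\qquad\text{if the source containing $s$ is exhausted at stage $i$.}
\end{equation}

If $\alpha^i\ne\mathbf 0$, choose for each active source one reaction $k$ with that source and $\alpha^i_k>0$. Let $D_i$ be a terminal strongly connected component of the resulting routing, and put $\alpha^{i+1}=\alpha^i-\one_{D_i}$. Because $D_i$ is terminal, it has the following property:
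\begin{equation}\label{terminal}
\text{every species produced by $D_i$ lies in a source of $D_i$ or in an exhausted source.}
\end{equation}
We check that $\bX^{i+1}=\bX^i-\Gamma\one_{D_i}$ is nonnegative:
\begin{itemize}
\item A species $s$ in a source of $D_i$ is consumed once by $D_i$. By Lemma \ref{balance}, it is produced at most once. So $\bX^{i+1}(s)\ge\bX^i(s)$.
\item A species in any other active source is unaffected, by \eqref{terminal}.
\item A species in an exhausted source has a nonnegative count, by \eqref{inflow} at stage $i+1$.
\end{itemize}
The construction therefore continues until $\alpha^N=\mathbf 0$, and gives
\[
\alpha=\one_{D_0}+\dots+\one_{D_{N-1}} .
\]

\medskip
\noindent\emph{Step 3: Counting.}
Each balanced $D_i$ is a T-component with $\one_{D_i}\le\alpha$, so it contains a critical last exit of $\sigma'$. A critical last exit occurs only once, and so lies in only one $D_i$. Hence at most $h$ of the $D_i$ are balanced.

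Next let $s$ be any species, and let $i_0$ be the first stage at which the source containing $s$ is exhausted. By \eqref{inflow} and \eqref{capacity},
\begin{equation}\label{room}
\#\{i\ge i_0\mid D_i\text{ produces }s\}
\;\le\;\sum_{k:\ s\in y_k'}\alpha^{i_0}_k
\;\le\;\bX^{i_0}(s)\;\le\; b .
\end{equation}

List the sources as $z_1,\dots,z_c$ in the order in which they become exhausted, breaking ties arbitrarily. Fix $j$, and let $\beta$ be given by Lemma \ref{leak} for $z=z_j$. Suppose that $D_i$ is unbalanced and $z_j\in\src(D_i)$. Then $D_i$ produces $\beta(y)$ for some $y\notin\src(D_i)$. By \eqref{terminal}, the source $y$ is exhausted at stage $i$. Since $z_j$ is still active at that stage, $y$ is one of $z_1,\dots,z_{j-1}$.

By \eqref{room} with $s=\beta(y)$, each of these $j-1$ sources accounts for at most $b$ such indices $i$. Adding the balanced pieces, we find that $\alpha$ uses $z_j$ at most
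\[
b(j-1)+h
\]
times. This proves (ii), and summing over $j=1,\dots,c$ proves (iii).

\medskip
\noindent\emph{Step 4: Running time.}
Only Step 1 has to be carried out. It is repeated at most as many times as the length of $\sigma$, and the proof of Lemma \ref{exit} constructs each new sequence in polynomial time. It remains to find $J$, or to decide that there is none.

Let $B$ be the set of reactions that occur in the current sequence and are not critical last exits. Repeatedly delete from $B$ any reaction that produces a species lying in no source of $B$. No reaction of a T-component contained in $B$ is ever deleted. If $B$ becomes empty, the sequence is therefore reduced. Otherwise, choose one remaining reaction for each remaining source, and let $J$ be a terminal strongly connected component of this routing. Then $J$ produces species only in its own sources, so it is balanced by Lemma \ref{leak}. It is the required T-component.
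\end{proof}

\section{Connection with Petri Nets}\label{appD}

In Petri net terminology, species are \emph{places} and reactions are \emph{transitions}. The source and product of a transition $t$ are its preset ${}^\bullet t$ and postset $t^\bullet$. States are \emph{markings}, charged transitions are \emph{enabled}, count vectors are \emph{Parikh vectors}, and $\Gamma$ is the \emph{incidence matrix}.

Our free-choice networks are exactly the free-choice nets of \cite{DE}, which some authors call extended free-choice nets. A source together with its reactions is a \emph{cluster}, a routing is an \emph{allocation}, and the sets $K$ in Theorem \ref{classical}(b) are the place sets of \emph{S-components}. Theorem \ref{main} and Corollary \ref{exact} then read as follows.

\begin{quote}
Let $(N,M_0)$ be a live and $b$-bounded free-choice system with $r$ transitions and $c$ clusters, of which $h$ contain more than one transition. Every reachable marking is reached by an occurrence sequence of length at most $b\binom c2+ch$, and hence of length at most $b\,r(r-1)/2$. The last bound is optimal.
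\end{quote}

\end{appendices}

\end{document}
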